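\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cCFL}{\mathcal{CFL}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\as}{\boldsymbol{\alpha}}
\newcommand{\bs}{\boldsymbol{\beta}}
\newcommand{\ws}{\mathbf{w}}
\newcommand{\zs}{\mathbf{z}}
\newcommand{\ps}{\mathbf{p}}
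\newcommand{\qs}{\mathbf{q}}
\newcommand{\xs}{\mathbf{x}}
\newcommand{\ys}{\mathbf{y}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\title{Tubes, punctures and functoriality in link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zemke's theorem that decorated link cobordisms induce well-defined, functorial maps on the curved link Floer complexes. We puncture the dividing set until it is a product, and factor the cobordism through a neighborhood of its surface. The proof needs no Cerf theory on the surface, and no calculus of band maps or quasi-stabilizations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Heegaard Floer homology of Ozsv\'ath and Szab\'o assigns chain complexes to 3-manifolds and chain maps to cobordisms \cite{OS04,OS06}. It has refinements for knots \cite{OS04k,Ras03} and for links \cite{OS08}. Juh\'asz showed that the hat version of link Floer homology is functorial for cobordisms decorated with a dividing set \cite{Juh16}, and Zemke proved the corresponding theorem for the full link Floer complex \cite{Zem19}. Zemke cuts a cobordism into elementary pieces, relates any two decompositions by fourteen kinds of moves, and checks each move using relations among handle maps, band maps and quasi-stabilizations. In this paper we give a shorter proof of his theorem, in the same generality.

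Fix a finite set $\mathbf P$ of \emph{colors}, and let $\cR=\bF_2[X_c:c\in\mathbf P]$. A \emph{multi-based link} $\bL=(L,\ws,\zs)$ in a closed, oriented 3-manifold $Y$ is an oriented link which meets every component of $Y$. Each component of $L$ carries at least two basepoints, alternately of type $\ws$ and of type $\zs$, and each basepoint has a color. Given $\frs\in\Spinc(Y)$, the link Floer complex $\cCFL^-(Y,\bL,\frs)$ is a finitely generated free $\cR$-module with an endomorphism $\partial$ whose square is a scalar.

A \emph{decorated link cobordism} $(W,\cF)\colon(Y_1,\bL_1)\to(Y_2,\bL_2)$, with $\cF=(\Sigma,\cA)$, consists of an oriented cobordism $W$, a properly embedded oriented surface $\Sigma$ with $\partial\Sigma=-L_1\sqcup L_2$, and a properly embedded 1-manifold $\cA\subseteq\Sigma$. The \emph{dividing set} $\cA$ cuts $\Sigma$ into \emph{regions} and cuts $L_i$ into \emph{edges}. Each region has a color and a type, and the types on the two sides of $\cA$ differ. Each edge contains one basepoint, which has the color and type of its region. Every component of $W$ must meet $\Sigma$, and every component of $\Sigma$ must meet $\cA$. The ends may be disconnected or empty.

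\subsection{Invariants of decorated link cobordisms}

We prove the following two results, which are Theorems~A and~B of \cite{Zem19}.

\begin{customthm}{A}\label{thm:A}
A decorated link cobordism $(W,\cF)\colon(Y_1,\bL_1)\to(Y_2,\bL_2)$ and a structure $\frs\in\Spinc(W)$ determine a filtered, $\cR$-equivariant chain map
\[
F_{W,\cF,\frs}\colon\cCFL^-(Y_1,\bL_1,\frs|_{Y_1})\to\cCFL^-(Y_2,\bL_2,\frs|_{Y_2}).
\]
Up to filtered, equivariant chain homotopy, it is a diffeomorphism invariant of $(W,\cF,\frs)$, and it equals the composition of Zemke's elementary maps along any of the decompositions used in \cite{Zem19}. In particular, that composition does not depend on the decomposition.
\end{customthm}

\begin{customthm}{B}\label{thm:B}
The identity cobordism induces the identity map. If $(W,\cF)=(W_2,\cF_2)\circ(W_1,\cF_1)$ and $\frs_i\in\Spinc(W_i)$ agree on the common end, then
\[
F_{W_2,\cF_2,\frs_2}\circ F_{W_1,\cF_1,\frs_1}\simeq\sum_{\substack{\frs\in\Spinc(W)\\ \frs|_{W_i}=\frs_i}}F_{W,\cF,\frs}.
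\]
\end{customthm}

We do not discuss the comparison with the graph TQFT made in \cite[Section~14]{Zem19}.

\subsection{Remarks on the proof}

The proof has three steps.

First, we remove 4-balls along $\cA$ until every dividing arc runs from the incoming end to the outgoing end. The cobordism then factors, uniquely up to isotopy, as a neighborhood $N$ of $Y_1\cup\Sigma$ followed by handles attached away from the link.

Second, $N$ is built from \emph{tubes}, which are 4-dimensional 1-handles containing a band. The map of a tube is given by the same formula as that of an ordinary 1-handle, $\xs\mapsto\xs\times\theta^+$, and so the map of $N$ has the form $\xs\mapsto\xs\times\Theta$. Here $\Theta$ is the unique generator of top degree in a model diagram. Heegaard moves in the model never lower this degree, so they preserve the formula (Proposition~\ref{prop:rigid}). This one argument replaces Cerf theory on $\Sigma$ and all relations among band maps.

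Third, adding two punctures to a dividing arc composes the map with an endomorphism $\rho$. Counting two bigons shows that $\rho$ has a left inverse. Reading four punctures in two ways shows that $\rho^2$ is a unit multiple of $\rho$. Hence $\rho\simeq\id$ (Proposition~\ref{prop:zigzag}). This replaces the theory of quasi-stabilization.

The results we import are stated in Section~\ref{sec:background}. They are naturality, three facts about holomorphic curves, the 2-handle maps, and Kirby calculus. All but one, the small translate theorem, are also imported by \cite{Zem19}, and none concerns a surface other than a product. We use no lemma of \cite{Zem19}. Its definitions enter only in Section~\ref{sec:compare}.

\subsection{Comparison to earlier constructions}

The closest work is \cite{Zem19}, which contains the only other proof we know in this generality. Punctures appear there as a way of treating empty ends, and so do 1-handles containing a band. Section~8.2 of that paper shows that a birth followed by a band is a quasi-stabilization, an operation due to Manolescu and Ozsv\'ath \cite{MO10}. This is the observation behind our use of punctures.

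Alishahi and Eftekhary \cite{AE20} construct cobordism maps for uncurved complexes when the dividing set is a product, using Cerf theory with framed arcs. Our stability condition is theirs. The idea of splitting off a part of the cobordism which contains the surface is Juh\'asz's \cite{Juh16}; he treats that part with the contact gluing map. Connected sums of diagrams at several points, and the index formula \eqref{eq:index}, underlie Zemke's generalized 1-handle maps \cite[Section~6]{Zem21}. Determining a map from a rigid local model is in the spirit of Bar-Natan's proof of functoriality for Khovanov homology \cite{BN05}. We have not found Proposition~\ref{prop:rigid}, or the argument for Proposition~\ref{prop:zigzag}, in the literature.

\subsection{Conventions and notation}

All maps and homotopies are $\cR$-linear. They therefore preserve the filtration by powers of the variables, and extend to $\cCFL^\infty$. We write $C$ for $\cCFL^-$, abbreviate $(W,\cF)$ to $W$, and omit $\Spinc$ structures when they are clear. A \emph{vertex} is a point of $\cA\cap L_i$.

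\subsection{Organization}

Section~\ref{sec:background} recalls the background, and Section~\ref{sec:local} proves the locality lemma. Section~\ref{sec:tubes} treats tubes and handles, and Section~\ref{sec:stable} treats cobordisms whose dividing set is a product. Section~\ref{sec:general} proves invariance and the composition law in general. Section~\ref{sec:compare} identifies our maps with Zemke's.

\section{Background}\label{sec:background}

In this section, we state the known results which we use. We work in Lipshitz's cylindrical setting \cite{Lip06}.

\subsection{The complexes and their transition maps}\label{sec:complexes}

Let $H=(S,\as,\bs,\ws,\zs)$ be an embedded Heegaard diagram for $(Y,\bL)$. The module $C(H)$ is generated by the intersection points $\xs$ with $\frs_{\ws}(\xs)=\frs$. The differential counts holomorphic disks of index 1, and weights a class $\phi$ by the $n_b(\phi)$-th power of the variable of each basepoint $b$. In the \emph{uncolored} complex each basepoint has its own variable $U_w$ or $V_z$. There $\partial^2=\sum U_wV_z$, where the sum is over the arcs of $L\setminus(\ws\cup\zs)$, and $w$ and $z$ are the ends of the arc \cite[Lemma~2.1]{Zem17}. Disjoint unions give tensor products over $\cR$, and $C(\emptyset)=\cR$.

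We call $H$ \emph{admissible} if every nonzero periodic class with nonnegative domain has positive Maslov index. For triples we ask the same of sums of doubly periodic classes. This is the consequence of strong admissibility which makes all counts finite, and we assume it throughout.

Any two diagrams are related by a \emph{transition map} $\Phi$, a homotopy equivalence which is well defined up to homotopy and is already defined on the uncolored complexes; see \cite{JTZ21}, \cite[Proposition~2.3]{HM17} and \cite[Sections~2--3]{Zem17}. It is a composition of maps of four kinds:
\begin{itemize}
\item continuation maps, for changing the almost complex structure;
\item maps $\xs\mapsto\xs\times c$, for stabilizations with a long neck;
\item tautological maps, for isotopies of $S$;
\item triangle maps $F_{\as,\bs,\bs'}(-,\Theta)$ and $F_{\as',\as,\bs}(\Theta,-)$, for handleslides and isotopies of curves.
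\end{itemize}
In the last case we may assume that $|\beta_i\cap\beta_j'|=2\delta_{ij}$, or similarly for $\as$, and $\Theta$ is the unique generator of top degree. A triangle map computes $\Phi$ for any generic almost complex structures at its ends. Consequently diffeomorphisms act on $C(Y,\bL)$, and isotopic ones act in the same way.

\subsection{Connected sums and holomorphic curves}

A \emph{model} is a multi-pointed diagram $(H_0,\ps')$ for a disjoint union of manifolds $\#^k(S^1\times S^2)$, $k\ge0$, which is admissible for the torsion $\Spinc$ structure. It may carry a second system $\qs$ of colored basepoints, which together with $\ps'$ describes a link. Let $\hC(H_0)$ be the complex over $\cR$ generated by the torsion generators, which counts only classes with $n_{\ps'}=0$, with their weights at $\qs$. We grade it by
\[
\gr(\xs_0)-\gr(\ys_0)=\mu(\phi_0)-2n_{\ps'}(\phi_0),\qquad \phi_0\in\pi_2(\xs_0,\ys_0),
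\]
with $\cR$ in degree zero.

Let $\ps\subseteq S\setminus(\as\cup\bs)$ be a set of points in bijection with $\ps'$. They may be basepoints. Form $H\#H_0$ by taking the connected sum at each pair $(p,p')$. Its basepoints are $\qs$ and those basepoints of $H$ which are not in $\ps$. The generators $\xs\times\xs_0$, with $\xs$ in $\frs$ and $\xs_0$ torsion, make up one $\Spinc$ structure, and in it
\[
C(H\#H_0)=C(H)\otimes\hC(H_0)\quad\text{as modules.}
\]
Classes of disks are pairs $\phi\#\phi_0$ whose multiplicities agree at $\ps$ and $\ps'$. Lipshitz's index formula gives
\begin{equation}\label{eq:index}
\mu(\phi\#\phi_0)=\mu(\phi)+\mu(\phi_0)-2n_{\ps'}(\phi_0)=\mu(\phi)+\gr(\xs_0)-\gr(\ys_0),
\end{equation}
and the first equality also holds for triangles. In particular, $H\#H_0$ is admissible. Indeed, a nonnegative periodic class $P\#P_0$ has index $\mu(P)$, which is positive unless $P=0$. If $P=0$, then $\mu(P_0)=2n_{\ps'}(P_0)=0$, so $P_0=0$. The same argument applies to triples.

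Fix a generic almost complex structure $J$ for $H$ which is split near $\ps$. A structure for $H\#H_0$ is \emph{$\epsilon$-stretched} if it agrees with $J$ outside the disks of radius $\epsilon$ about $\ps$ and is split on the necks. On the model it is arbitrary, and there it need not be translation invariant. We use the same terms for triples. We need three facts.

\smallskip\noindent\textbf{(H1) Compactness.}
\emph{Let $\epsilon$ be small. If a class $\phi\#\phi_0$ of index at most $1$ has a holomorphic representative for some $\epsilon$-stretched structure, then $\phi$ has a broken $J$-holomorphic representative. Hence $\mu(\phi)\ge0$. If $\mu(\phi)=0$, then $\phi$ is constant in the case of disks, and has a $J$-holomorphic representative in the case of triangles.}

\smallskip
This is Gromov compactness over $S\setminus\ps$ followed by removal of singularities, applied to finitely many classes; see \cite[Appendix~A]{Lip06}, \cite[Section~9]{JTZ21} and \cite[Sections~5 and~7]{Zem26}. The limit is taken on the side of $H$ only, so $\epsilon$ does not depend on the structure on the model.

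\smallskip\noindent\textbf{(H2) Small translates.}
\emph{Let $\bs'$ be a sufficiently small Hamiltonian translate of $\bs$, and use a structure on triangles which is close to $J$. Then every holomorphic triangle of index $0$ on $(S,\as,\bs,\bs')$ with a corner at $\Theta$ lies in the thin strips between $\bs$ and $\bs'$. In particular, it misses $\ps$. The same holds for translates of $\as$.}

\smallskip
See \cite[Section~3]{LOT16} and \cite[Section~11]{HHSZ}. The reason is that, as $\bs'\to\bs$, such triangles converge to a broken disk of index 0, which must be constant.

For the third fact, let $A=(S^2,\alpha_0,\beta_0,p_1',p_2')$ be the model with two circles meeting in two points, and with $p_1'$ and $p_2'$ in opposite bigons. Label the intersection points so that the other two bigons run from $\theta^+$ to $\theta^-$, and put $\gr(\theta^+)=0$ and $\gr(\theta^-)=-1$. For triples we add a small translate of one circle, so that the three lie like great circles in general position. A class of triangles on $A$ with inputs $\theta_1,\theta_2$ and output $\theta_3$ has $\mu-2n_{\ps'}=\gr\theta_1+\gr\theta_2-\gr\theta_3$.

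\smallskip\noindent\textbf{(H3) The 1-handle counts.}
\emph{Fix a generic structure on $A$ and make both necks long. If $\mu(\phi)=1$ and $\theta\in\{\theta^+,\theta^-\}$, then}
\[
\sum_{\phi_0\in\pi_2(\theta,\theta)}\#\widehat{\cM}(\phi\#\phi_0)\equiv\#\widehat{\cM}(\phi)\pmod 2.
\]
\emph{If $\psi$ is a class of triangles with $\mu(\psi)=0$, and $\gr\theta_1+\gr\theta_2=\gr\theta_3$, then}
\[
\sum_{\psi_0\in\pi_2(\theta_1,\theta_2,\theta_3)}\#\cM(\psi\#\psi_0)\equiv\#\cM(\psi)\pmod 2.
\]
Both sums run over the classes whose multiplicities match at the necks. These are the counts, one class at a time, from which Zemke derives the properties of the 1- and 3-handle maps for closed 3-manifolds \cite[Section~7]{Zem26}. In the arXiv numbering, see the proofs of Proposition~8.5 and Theorem~8.8. They make no reference to a link.

\subsection{2-handles and Kirby calculus}

Let $\bS\subseteq Y\setminus L$ be a framed link. A \emph{bouquet} joins each component of $\bS$ by an arc to the part of $L$ in the $\bs$-handlebody. In a \emph{subordinate} triple $(S,\as,\bs,\bs')$, the system $\bs$ contains the meridians of $\bS$, and deleting them leaves a diagram for the exterior of $L$, $\bS$ and the bouquet. The system $\bs'$ replaces these meridians by the framing longitudes, and replaces the other curves by small translates. For a $\Spinc$ structure $\frs$ on the trace of $\bS$, the 2-handle map is $F_{\bS,\frs}=F_{\as,\bs,\bs',\frs}(-,\Theta)$.

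\begin{prop}[{\cite[Section~4]{OS06}, \cite[Section~6]{Juh16}, \cite[Section~8]{Zem26}}]\label{prop:2h}
The map $F_{\bS,\frs}$ is independent of the bouquet and the triple. It commutes with diffeomorphisms, and is unchanged by handleslides among the components of $\bS$. If $\bS=\bS_1\sqcup\bS_2$, then $F_{\bS_2,\frs_2}F_{\bS_1,\frs_1}\simeq\sum F_{\bS,\frs}$, where $\frs$ runs over the structures restricting to $\frs_1$ and $\frs_2$. Only finitely many terms are nonzero.
\end{prop}

The references treat closed and sutured manifolds, so we explain why the weights change nothing. The proofs have three ingredients. Two are associativity and invariance of triangle counts under stabilization. These hold one class at a time, and the curvature does not enter, since boundary degenerations have index at least 2 and do not occur in the moduli spaces involved. The third consists of identities $F(\Theta,\Theta)=\Theta$ in homology, for triples whose ends are unlinks in $\#^k(S^1\times S^2)$ with two basepoints on each component. For such an unlink, $\Theta$ is the only nonzero class of top degree in both Maslov gradings $\gr_{\ws}$ and $\gr_{\zs}$. The class $F(\Theta,\Theta)$ is homogeneous, and by the closed case it reduces to the top class when all $V_z=1$, and also when all $U_w=1$. So it equals $\Theta$.

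A decorated link cobordism is \emph{special} if $(\Sigma,\cA)$ is a product. The following is Kirby calculus in the exterior of $\Sigma$.

\begin{prop}[{\cite{Kir78}, \cite[Section~8]{Juh16}, \cite[Section~9]{Zem26}}]\label{prop:kirby}
A special cobordism is obtained by attaching 1-, 2- and 3-handles away from the link, in this order. Any two such decompositions are related by diffeomorphisms, isotopies and reversals of attaching spheres, exchanges of two 1-handles or two 3-handles, slides of 2-handles, and creations and cancellations of pairs of handles of indices $1,2$ or $2,3$.
\end{prop}

\section{A locality lemma}\label{sec:local}

In this section, we compute to leading order the effect of an operation performed in the model. Consider a map
\[
G\colon C(H)\otimes\hC(H_0)\to C(H')\otimes\hC(H_0').
\]
Let $g\colon C(H)\to C(H')$ be a map, and let $g_0\colon\hC(H_0)\to\hC(H_0')$ be homogeneous of degree $d$. We say that $G$ has \emph{leading term} $g\otimes g_0$ if $G+g\otimes g_0$ raises the grading of the model by more than $d$. Leading terms compose.

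\begin{lem}\label{lem:local}
Let $\epsilon$ be small. Each of the following maps has leading term $\Phi\otimes\widehat G$. Here $\widehat G$ is the corresponding map on $\hC(H_0)$, and $\Phi$ is either the identity or the transition map from $H$ to a small translate.
\begin{enumerate}
\item The continuation map between two $\epsilon$-stretched structures.
\item The map of a Heegaard move in the model.
\item The map of a 2-handle attached in the model, either along a 0-framed unknot or so as to cancel a summand $S^1\times S^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use an $\epsilon$-stretched interpolating structure. By \eqref{eq:index}, a class of index 0 from $\xs\times\xs_0$ to $\ys\times\ys_0$ satisfies
\[
\gr(\ys_0)-\gr(\xs_0)=\mu(\phi).
\]
If the class contributes, then (H1) shows that this number is nonnegative, and that it is zero only when $\phi$ is constant. In that case $n_{\ps'}(\phi_0)=0$, the curves avoid the necks, and they are exactly the curves counted by $\widehat G$.

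For a stabilization or an isotopy of the surface of the model, the map is exactly $\id\otimes\widehat G$. The remaining cases count triangles on $T\#T_0$ with a corner at $\Theta\times\Theta_0$. Here $T_0$ is the triple for the operation in the model, and $T$ is $H$ together with a small translate of one system of curves. The relevant classes on $T_0$ differ by doubly periodic classes, so they satisfy $\mu(\psi_0)-2n_{\ps'}(\psi_0)=\gr(\xs_0)+d-\gr(\ys_0)$, where $d$ is the degree of $\widehat G$. A class $\psi\#\psi_0$ of index 0 therefore has
\[
\gr(\ys_0)-\gr(\xs_0)-d=\mu(\psi).
\]
If the class contributes, this is nonnegative by (H1). If it is zero, then $\psi$ misses $\ps$, by (H1) and (H2). The moduli space is then the product $\cM(\psi)\times\cM(\psi_0)$, and these classes contribute $\Phi\otimes\widehat G$.
\end{proof}

For a finite sequence of operations we choose the model diagrams first, then the successive translates of $H$, and then $\epsilon$. Since (H1) is uniform, necks inside the model may be stretched afterwards, as far as we wish.

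\section{Maps for tubes and 4-dimensional handles}\label{sec:tubes}

In this section, we define the maps of tubes and of special cobordisms. We then show that the map of a sequence of tubes depends only on the result.

\subsection{Tubes, 1-handles and 3-handles}

An \emph{ordinary 1-handle} is attached along two balls in $Y\setminus L$.

\begin{define}
A \emph{tube} is a 1-handle attached along two balls centered at distinct basepoints $p_1$ and $p_2$ of the same type and color. The balls meet $L$ in diameters, and the handle contains an oriented band joining these diameters. The new link has two strands in $D^1\times S^2$. They carry basepoints $q_1$ and $q_2$, which replace $p_1$ and $p_2$ and have the same type and color. In the trace, the dividing set is a product which misses the band.
\end{define}

In both cases, call $H$ \emph{adapted} if $S$ meets each ball in an equatorial disk which misses the curves. Then $H^+=H\#A$, formed at the centers $p_1$ and $p_2$, is a diagram for the result. For a tube, we put $q_1$ and $q_2$ in the two free bigons of $A$, as in Figure~\ref{fig}. Each $q_i$ is then joined to the $\as$-arc of one foot and to the $\bs$-arc of the other, which is the effect of the band. Define
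\[
\iota(\xs)=\xs\times\theta^+,\qquad \pi(\xs\times\theta^+)=0,\qquad \pi(\xs\times\theta^-)=\xs.
\]
The map of a tube or an ordinary 1-handle is $\iota$. A 3-handle attached away from the link is an ordinary 1-handle turned upside down, and its map is $\pi$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\draw (0,-1.2)--(6,-1.2) (0,1.2)--(6,1.2);
\draw[dotted] (0,-1.2)--(0,1.2) (6,-1.2)--(6,1.2);
\draw[red,thick,domain=0:6,samples=60] plot (\x,{.6*cos(60*\x)});
\draw[blue,thick,domain=0:6,samples=60] plot (\x,{-.6*cos(60*\x)});
\node at (.45,0) {$q_1$}; \node at (3,0) {$q_2$};
\node at (1.55,.5) {$\theta^+$}; \node at (4.55,.5) {$\theta^-$};
\node[red] at (.45,.85) {$\alpha_0$}; \node[blue] at (.45,-.85) {$\beta_0$};
\draw (8,-1.2)--(11.4,-1.2) (8,1.2)--(11.4,1.2);
\draw[dashed] (8,0)--(11.4,0);
\draw[thick] (10.5,-1.2)--(10.5,.35) arc (0:180:.4)--(9.7,-.35) arc (0:-180:.4)--(8.9,1.2);
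\draw[fill=white] (10.1,.75) circle (.11); \node at (10.75,.9) {\small out};
\draw[fill=white] (9.3,-.75) circle (.11); \node at (8.75,-.9) {\small in};
\node at (8.45,.2) {$z$}; \node at (9.3,.2) {$w_0$};
\node at (10.1,.2) {$z_0$}; \node at (11,.2) {$w$};
\node[below] at (10.5,-1.2) {$v$};
\end{tikzpicture}
\caption{\textbf{A tube and a zigzag.} On the left is the annulus added by a tube, with its dotted sides identified. On the right is the punctured dividing arc of the cobordism $Z_v$ from Section~\ref{sec:general}.}\label{fig}
\end{figure}

The generators of $H^+$ lie in the $\Spinc$ structure which extends over the handle, and likewise for triangles. For a tube of type $\ws$ one uses the $q_i$ in place of the $p_i$ to compute $\Spinc$ structures. This changes them by the class dual to the link, or surface, traced out by the two choices. That link is an unknot in $D^1\times S^2$, and the surface is its product with an interval, so there is no change.

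The only new point about tubes is that the weights match:
\begin{equation}\label{eq:weights}
n_{q_1}+n_{q_2}=n_{p_1'}+n_{p_2'}\quad\text{on }\pi_2(\theta^\pm,\theta^\pm)\text{ and on }\pi_2(\theta^+,\theta^+,\theta^+).
\end{equation}
For triangles we assume here that two consecutive curves of the triple are small translates, and that the $q_i$ lie in the two bigons which they form with the third, outside the thin strips. To prove \eqref{eq:weights}, note that both sides vanish on the constant class and on the small triangle. Any other class differs from one of these by hemispheres bounded by the curves, and each hemisphere contains one $p_i'$ and one $q_j$.

\begin{lem}\label{lem:handles}
The maps $\iota$ and $\pi$ are chain maps for every sufficiently stretched structure. The maps of tubes, 1-handles and 3-handles commute with transition maps. When the attaching regions are disjoint, they also commute with 2-handle maps and with each other.
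\end{lem}

\begin{proof}
Take a structure as in (H3), and let $\delta$ be the sum of the weights of the two free bigons. For an ordinary handle $\delta=1+1=0$. For a tube $\delta=0$ because $q_1$ and $q_2$ have the same color. By \eqref{eq:index}, (H1), (H3) and \eqref{eq:weights},
\begin{equation}\label{eq:diff}
\partial(\xs\times\theta^+)=(\partial\xs)\times\theta^++\delta\cdot\xs\times\theta^-,\qquad
\partial(\xs\times\theta^-)=(\partial\xs)\times\theta^-+(\cdots)\times\theta^+.
\end{equation}
So $\iota$ and $\pi$ are chain maps. A continuation map on $\hC(A)$ is the identity, since a nonnegative class of index 0 with $n_{\ps'}=0$ is constant. By Lemma~\ref{lem:local}, the continuation map $\Phi$ between stretched structures has leading term the identity. Thus $\Phi\iota=\iota$ and $\pi\Phi=\pi$, and any stretched structure may be used.

The same reasoning applies to the model $A\sqcup A$. Changing the relative lengths of the four necks gives the identity plus terms which strictly increase the number of factors $\theta^+$. Hence two of our maps with disjoint attaching regions commute. Replacing one copy of $A$ by the genus 1 diagram of $S^3$ shows that they commute with stabilization.

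Next let $T$ be a triple for a handleslide, an isotopy or a framed link. Then $T\#A$ is a triple for the same operation after surgery, with top generator $\Theta\times\theta^+$. By \eqref{eq:index}, (H1), (H3) and \eqref{eq:weights}, its triangle map commutes with $\iota$, and for an ordinary handle it also commutes with $\pi$. This covers changes of $J$ as well.

It remains to connect any two adapted diagrams by moves through adapted diagrams. For a tube, they are diagrams for the sutured exterior of $L$ and the balls, so the Reidemeister--Singer theorem applies. A rotation of a ball about $L$ is harmless, since it can be undone by an isotopy preserving the diagram. For an ordinary handle, after stabilizing there is an isotopy fixing $L$ which carries one Heegaard surface to the other, $S'$. The map from the frame bundle of $S'\setminus L$ to that of $Y\setminus L$ is surjective on fundamental groups. So, by pushing the two disks around $S'$, we can correct the isotopy to one which fixes the balls. The two diagrams then differ by handleslides and isotopies of curves, which are allowed to cross the disks.
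\end{proof}

\subsection{Special cobordisms}

\begin{lem}\label{lem:cancel}
A cancelling pair of handles of indices $1,2$ or $2,3$, attached away from the link, induces the map of the cancelling diffeomorphism.
\end{lem}

\begin{proof}
After an isotopy, both handles are attached in a ball which misses $L$ and meets $S$ in a disk free of curves. View $H$ as $H\#S^2$, and perform the operations in the model $S^2$, returning to $S^2$ by Heegaard moves at the end. In the model the composition is $\widehat{CF}(S^3)\to\widehat{CF}(S^1\times S^2)\to\widehat{CF}(S^3)$. It is the identity, as it counts a single triangle on a torus \cite[Lemmas~4.16 and~4.17]{OS06}. By Lemma~\ref{lem:local}, the full composition has leading term $\Phi\otimes\id$. The final model has only one generator, so there are no other terms.
\end{proof}

Setting all $V_z=1$ shows that the lemma also holds for multi-pointed 3-manifolds without a link.

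\begin{prop}\label{prop:special}
For a special cobordism $X$, the composition $F_{X,\frs}$ of the maps of a decomposition as in Proposition~\ref{prop:kirby} is independent of the decomposition. These maps satisfy the composition law, and commute with the maps of tubes.
\end{prop}

\begin{proof}
The moves of Proposition~\ref{prop:kirby} are covered by Proposition~\ref{prop:2h} and Lemmas~\ref{lem:handles} and~\ref{lem:cancel}. For a cancellation, we first split off the cancelling 2-handle by Proposition~\ref{prop:2h}; the resulting sum has one term. For the composition law, reorder the handles by Lemma~\ref{lem:handles} and merge the two framed links by Proposition~\ref{prop:2h}. Finally, the handles of $X$ miss small balls about the basepoints, so Lemma~\ref{lem:handles} moves a tube past each of them.
\end{proof}

\subsection{Rigidity of sequences of tubes}

Let $B\subseteq Y$ be a union of small balls centered at a set $\ps$ of basepoints. A sequence of tubes is \emph{attached inside $B$} if each foot lies in $B$ or in an earlier tube.

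\begin{prop}\label{prop:rigid}
Suppose two sequences of tubes, attached inside $B$, produce $(Y',\bL')$ and $(Y'',\bL'')$ and have composite maps $F'$ and $F''$. If $f\colon(Y',\bL')\to(Y'',\bL'')$ is a diffeomorphism which is the identity on $Y\setminus B$, then $f_*F'\simeq F''$.
\end{prop}

\begin{proof}
For each $p\in\ps$, cap off the ball about $p$ to obtain an unknot in $S^3$ with basepoints $p$ and $p'$. Represent it by a sphere with no curves. Attaching the first sequence of tubes to these spheres gives a model $H_0'$, with $\qs$ the resulting basepoints other than $\ps'$. If $H$ is adapted to $B$, then attaching the tubes to $H$ gives $H\#H_0'$, and
\[
F'(\xs)=\xs\times\Theta',\qquad\Theta'=\theta^+\times\dots\times\theta^+.
\]
We may take the necks along $S\cap\partial B$ to be as long as we like. By \eqref{eq:index}, $\Theta'$ is the only generator of $H_0'$ of top degree, and by \eqref{eq:diff} it is a cycle. Hence the top nonzero homology group of $\hC(H_0')$ is $\cR\cdot\Theta'$. Define $H_0''$ and $\Theta''$ in the same way.

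Extend $f$ by the identity over the caps. Then $f(H_0')$ and $H_0''$ are diagrams for the same link, so they are related by Heegaard moves away from the caps. Let $\widehat\Phi\colon\hC(H_0')\to\hC(H_0'')$ be the resulting homotopy equivalence. It is homogeneous, so it carries the top homology group isomorphically onto the top homology group. The only unit of $\cR$ is 1, so $\widehat\Phi(\Theta')=\Theta''$.

The same moves relate $f(H\#H_0')$ to $H\#H_0''$, and so compute $f_*$. By Lemma~\ref{lem:local}, $f_*$ has leading term $\Phi\otimes\widehat\Phi$, where $\Phi$ is a transition map of $(Y,\bL)$. No generator of $H_0''$ lies above $\Theta''$. Therefore
\[
f_*(\xs\times\Theta')=\Phi(\xs)\times\Theta'',
\]
which is the claim.
\end{proof}

\section{Stable link cobordisms}\label{sec:stable}

In this section, we prove invariance and the composition law when the dividing set is a product.

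\begin{define}
A decorated link cobordism is \emph{stable} if every component of $\cA$ is an arc from $Y_1$ to $Y_2$, and every region either is a rectangle or has at least two edges on $L_1$. A \emph{presentation} of a stable cobordism is a decomposition $W=X\circ N$, where $N$ is the trace of a sequence of tubes and $X$ is special.
\end{define}

In a stable cobordism, each region has equally many incoming and outgoing edges. It follows that a composition of stable cobordisms is stable.

\subsection{Presentations}

Let $B\subseteq Y_1$ be a union of small balls about all the basepoints. After an isotopy, the tubes of any presentation are attached inside $B$.

\begin{lem}\label{lem:present}
Every stable cobordism has a presentation. Given two presentations $X\circ N$ and $X'\circ N'$, there is a diffeomorphism of $(W,\cF)$, isotopic to the identity relative to $\partial W$, which carries $N$ to $N'$. Its restriction to their outgoing ends is the identity on $Y_1\setminus B$.
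\end{lem}

\begin{proof}
Suppose a presentation is given. Then $N$ is the union of $[0,1]\times(Y_1\setminus B)$ with a piece $Q$ built from $[0,1]\times B$ and the handles. Each ball is the product of an arc of $L_1$ with $D^2$, and each handle is the product of its band with $D^2$. So $Q$ is a disk bundle over $\Sigma^\circ=\Sigma\cap Q$. The rest of $\Sigma$ consists of strips along $\cA$ and the product $\Sigma\cap X$, so $\Sigma^\circ$ is the complement of a collar of $\cA\cup L_2$. Thus $N$ is the union of a collar of $Y_1$ and a tubular neighborhood of $\Sigma^\circ$. This description does not mention the tubes, and the second claim follows from the uniqueness of collars and of tubular neighborhoods.

Conversely, define $N$ by this description. Its complement is special. To write $N$ as a sequence of tubes, it suffices to build each region $R$ from its incoming edges by oriented bands, each joining two distinct edges. Suppose $R$ has $n$ incoming edges, genus $g$ and $b$ boundary components. If $n=1$, no bands are needed. Let $n\ge2$. The boundary of $R$ contains $n$ left and $n$ right dividing arcs. The incoming edges match the left arcs with the right arcs, and the outgoing edges do so in another way. The two matchings differ by a permutation $\tau$ of $n$ letters with $b$ cycles. A band between two distinct edges changes the matching by a transposition.

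Use $n-b$ transpositions to produce $\tau$. Then use $b-1$ repeated pairs of transpositions to connect its cycles, and $g$ further repeated pairs. The resulting surface is connected, has the same boundary pattern as $R$, and has Euler characteristic $n-(n-b)-2(b-1)-2g=\chi(R)$. By the classification of surfaces, it is diffeomorphic to $R$, respecting the edges and dividing arcs.
\end{proof}

Given a presentation, let $F_N$ be the composition of the maps of the tubes, and define
\[
F_{W,\frs}=F_{X,\frs|_X}\circ F_N.
\]

\begin{customthm}{A$'$}\label{thm:stable}
For stable cobordisms, $F_{W,\frs}$ is independent of the presentation and satisfies the composition law. If $W'$ is an identity cobordism, then $F_{W\sqcup W'}=F_W\otimes\id$.
\end{customthm}

\begin{proof}
Given two presentations, let $f$ be the restriction to the outgoing end of $N$ of the diffeomorphism from Lemma~\ref{lem:present}. Proposition~\ref{prop:rigid} gives $f_*F_N\simeq F_{N'}$, and Proposition~\ref{prop:special} gives $F_{X'}f_*\simeq F_X$. Hence $F_{X'}F_{N'}\simeq F_XF_N$.

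For the composition law, write $W_i=X_i\circ N_i$. The tubes of $N_2$ can be attached before the handles of $X_1$, so
\[
W_2\circ W_1=(X_2\circ X_1')\circ(N_2'\circ N_1),
\]
and this is a presentation. By Proposition~\ref{prop:special}, the exchange does not alter the composite map, and the composition law holds for $X_2\circ X_1'$. A $\Spinc$ structure on the incoming end of a 1-handle extends uniquely over it, so the sum is over the stated set. The last claim is immediate from the definition.
\end{proof}

\subsection{Reversed tubes}

Let $N\colon(Y,\bL)\to(Y',\bL')$ be the trace of a single tube, and let $\overline N\colon(Y',\bL')\to(Y,\bL)$ be its reverse. It is stable.

\begin{prop}\label{prop:reverse}
The map $F_{\overline N}$ is represented by $\pi\colon C(H^+)\to C(H)$.
\end{prop}

\begin{proof}
Push the cocore of the band down to the belt sphere. This writes $\overline N$ as a saddle in $[0,1]\times Y'$, joining $q_1$ to $q_2$, followed by a 3-handle away from the link. Seen from above, the exterior of a saddle is obtained by attaching one 2-handle, along a 0-framed unknot which encircles the band. So the saddle is presented by a tube at $q_1$ and $q_2$ followed by one 2-handle. If we forget the link, this 2-handle cancels the 1-handle of the tube.

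All three operations take place in $D^1\times S^2$, that is, in the model $A$. They end with the model $S^2\sqcup S^2$, which has a single generator, denoted $1$. By Lemma~\ref{lem:local}, $F_{\overline N}$ has leading term $\Phi\otimes\widehat G$, where $\widehat G\colon\hC(A)\to\cR$ is the composition in the model. It suffices to show that $\widehat G(\theta^-)=1$. Indeed, the target then has no generator above the degree of $\widehat G(\theta^-)$, so $F_{\overline N}=\Phi\circ\pi$.

Work in the model over $\bF_2[V]$, where $V$ is the variable of $\qs$. Use both Maslov gradings $(\gr_{\ps'},\gr_{\qs})$, each normalized so that the top class of the hat homology with those basepoints has degree 0. The variable $V$ has bidegree $(0,-2)$. After the second tube there are four generators. For such a generator, $-\gr_{\ps'}$ is the number of factors $\theta^-$ and $-\gr_{\qs}$ is the number of factors $\theta^+$. So $\iota(\theta^-)=\theta^-\times\theta^+$ has bidegree $(-1,-1)$.

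With either system of basepoints alone, the 2-handle cancels an ordinary 1-handle, so it takes the top class to the top class by Lemma~\ref{lem:cancel}. Hence it preserves both gradings. Its target is the complex of a two-component unlink, with generators in bidegrees $(0,0)$ and $(-1,-1)$. The 3-handle kills the first and sends the second to 1. Thus $\widehat G(\theta^-)\in\bF_2[V]$ is a constant. When $V=1$, the tube becomes an ordinary 1-handle which the 2-handle cancels, so this constant is 1.
\end{proof}

\section{Construction and invariance of the cobordism maps}\label{sec:general}

In this section, we reduce the general case to the stable case.

\subsection{Punctures}

To \emph{puncture} $(W,\cF)$ is to remove a small 4-ball centered on $\cA$, and to declare the new boundary component incoming or outgoing. This component is $S^3$ with a doubly based unknot. Its complex is $\cR$ with zero differential, and the only automorphism of this complex is the identity. So we may identify $C(Y\sqcup S^3)$ with $C(Y)$ canonically. Puncturing does not change the set of $\Spinc$ structures.

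Every decorated link cobordism has a stable puncturing $W^\circ$. Put at least four punctures on each component of $\cA$, and label them alternately so that each remaining arc runs from an incoming to an outgoing end. Every region then has at least two incoming edges. We define
\[
F_{W,\cF,\frs}=F_{W^\circ,\frs}.
\]

Let $v$ be a vertex of $(Y,\bL)$. Let $Z_v$ be the identity cobordism with two punctures on the dividing arc which starts at $v$, first an outgoing one and then an incoming one. It is stable. Write $\rho_v=F_{Z_v}$, an endomorphism of $C(Y,\bL)$. If $W$ is stable and $W'$ is obtained by adding such a pair of punctures to the arc which starts at $v$, then Theorem~\ref{thm:stable} gives
\begin{equation}\label{eq:insert}
F_{W',\frs}\simeq F_{W,\frs}\circ\rho_v.
\end{equation}

\subsection{The zigzag relation}

\begin{lem}\label{lem:inverse}
The map $\rho_v$ has a left homotopy inverse.
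\end{lem}

\begin{proof}
Let $z$ and $w$ be the basepoints next to $v$. Isotope the dividing arc into a zigzag, with the punctures at its extrema, as in Figure~\ref{fig}. The middle level is a link $\bL^+$ with consecutive basepoints $z,w_0,z_0,w$. The lower half of $Z_v$ is the trace of a tube joining $z$ to the incoming unknot. The upper half is the reverse of a tube joining $w$ to the outgoing unknot.

Each half gives a diagram for $(Y,\bL^+)$ of the form $(H\sqcup S^2)\#A$. In the first, $H^z$, the free bigons contain $z$ and $z_0$, and the sphere contains $w_0$. In the second, $H^w$, the free bigons contain $w_0$ and $w$, and the sphere contains $z_0$. Write $\iota_z,\pi_z$ and $\iota_w,\pi_w$ for their maps, and $\Phi\colon C(H^z)\to C(H^w)$ for the transition map. By Theorem~\ref{thm:stable} and Proposition~\ref{prop:reverse},
\[
\rho_v\simeq\pi_w\,\Phi\,\iota_z.
\]

Following \cite{Sar15,Zem17}, let $\Psi$ be the derivative of the uncolored differential with respect to $V_{z_0}$, specialized to our coloring. Differentiating the formula for $\partial^2$ gives $\partial\Psi+\Psi\partial=U_w+U_{w_0}$, which vanishes because $w$ and $w_0$ have the same color. Differentiating $\Phi\partial=\partial\Phi$ gives $\Phi\Psi\simeq\Psi\Phi$. We compute $\Psi$ on each diagram.

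On $H^z$, consider a contributing class of index 1 from $\xs\times\theta^+$ to $\ys\times\theta^-$. By \eqref{eq:index} and (H1), it is constant on $H\sqcup S^2$, so it is one of the two free bigons. Exactly one of them contains $z_0$. Hence
\[
\pi_z\Psi\iota_z=\id.
\]

On $H^w$, a class with $n_{z_0}=k$ covers the sphere $k$ times. If $\phi$ is its part on $H$, its index is $\mu(\phi)+2k+\gr(\xs_0)-\gr(\ys_0)$. Suppose it contributes to $\Psi$, so that the index is 1, $k\ge1$, and $\mu(\phi)\ge0$ by (H1). This forces $k=1$, $\xs_0=\theta^-$, $\ys_0=\theta^+$, and $\phi$ constant. So the class is the bigon containing $z_0$, and
\[
\Psi=\iota_w\pi_w.
\]

Let $\Phi'$ be the transition map from $H^w$ to $H^z$. Combining the two formulas,
\[
\id=\pi_z\Psi\iota_z\simeq\pi_z\Phi'\Psi\Phi\iota_z=(\pi_z\Phi'\iota_w)(\pi_w\Phi\iota_z)\simeq(\pi_z\Phi'\iota_w)\,\rho_v.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:zigzag}
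For every vertex $v$, we have $\rho_v\simeq\id$.
\end{prop}

\begin{proof}
If $v'$ is a vertex of a doubly based unknot in $S^3$, then $\rho_{v'}$ is multiplication by an element of $\cR$. By Lemma~\ref{lem:inverse} this element is a unit, so it is 1.

In general, the punctured arc of $Z_v$ has three segments. The first starts at $v$, and the middle one starts at a vertex $v'$ of the incoming unknot. Adding a pair of punctures to either of these segments gives the same cobordism, namely the identity cobordism with four alternating punctures on one arc. Applying \eqref{eq:insert} to both descriptions gives
\[
\rho_v\circ\rho_v\simeq\rho_v\circ(\id\otimes\rho_{v'})=\rho_v.
\]
Now cancel $\rho_v$ on the left, using Lemma~\ref{lem:inverse}.
\end{proof}

\subsection{Invariance and the composition law}

\begin{thm}\label{thm:invariance}
The map $F_{W,\cF,\frs}$ is independent of the stable puncturing, and is a diffeomorphism invariant.
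\end{thm}

\begin{proof}
In a stable puncturing, the labels alternate along each component of $\cA$. On an arc, the first and last labels are determined by the ends of the arc. On a closed curve, the number of punctures is even and positive. So a stable puncturing is determined up to isotopy by the number of punctures on each component, and the parities of these numbers are fixed. Any two stable puncturings therefore become isotopic after we add pairs of adjacent punctures. This preserves stability, and by \eqref{eq:insert} and Proposition~\ref{prop:zigzag} it preserves the map.

Thus no choice affects $F_{W,\cF,\frs}$. A diffeomorphism carries a puncturing and a presentation to another puncturing and presentation, and commutes with the map of each tube and handle. So it commutes with $F_{W,\cF,\frs}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The identity cobordism is stable and has a presentation with no tubes or handles. For the composition law, choose stable puncturings of $W_1$ and $W_2$. Together they form a stable puncturing of $W$. This is the composition of $W_1^\circ$ and $W_2^\circ$, once we add to each of them identity cobordisms on the spare copies of $S^3$. Now apply Theorem~\ref{thm:stable}.
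\end{proof}

\section{Comparison with the elementary cobordism maps}\label{sec:compare}

In this section, we identify our maps with those of \cite{Zem19}, which completes the proof of Theorem~\ref{thm:A}.

We recall the definition from \cite[Section~12]{Zem19}. One first punctures $W$ so that every component of $W$ and of $\Sigma$ meets both ends, and identifies the complexes of the new ends with $\cR$. One then cuts $W$ into elementary pieces and composes their maps. Up to diffeomorphisms of the ends, which straighten the dividing set, there are three kinds of pieces:
\begin{enumerate}
\item cylinders and traces of handles attached away from the link, with all the 2-handles in one piece;
\item cylinders in which the dividing set has one cup or one cap, whose maps are the quasi-stabilizations;
\item traces of 1-handles containing a band, whose maps are the compound 1-handle/band maps.
\end{enumerate}

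\begin{prop}\label{prop:compare}
On each elementary piece, Zemke's map agrees with $F_{W,\cF,\frs}$.
\end{prop}

\begin{proof}
For pieces of kind (1), the definitions are the same.

For kind (2), suppose that the new basepoints lie on an arc of $L$ in the $\as$-handlebody, with ends $z'$ and $w'$, and that the cup or cap bounds a bigon of type $\ws$. The other cases are symmetric. The quasi-stabilized diagram has a new curve $\alpha_s$, disjoint from $\as$ and separating $z'$ from $w'$. It also has a small circle $\beta_0$ which meets $\alpha_s$ twice and encloses the new basepoints. The map $S^+$ of the cup is $\xs\mapsto\xs\times\theta^{\ws}$, where $\theta^{\ws}$ is the intersection point of higher $\gr_{\ws}$-degree. The map $S^-$ of the cap extracts the coefficient of the other point. The freedom to choose $\alpha_s$ is part of the definition of these maps, and goes back to \cite[Theorem~A]{Zem17}.

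Take $\alpha_s$ to be a very small circle about $z'$. The diagram is then the diagram $H^z$ from the proof of Lemma~\ref{lem:inverse}, the almost complex structure is stretched, and $\theta^{\ws}=\theta^+$. So $S^+=\iota_z$ and $S^-=\pi_z$. On the other hand, puncturing the cup once gives the trace of a tube joining $z'$ to an unknot, and puncturing the cap gives its reverse. Our maps for these are $\iota_z$ and, by Proposition~\ref{prop:reverse}, $\pi_z$. The two descriptions of the link are identified inside a ball which meets it in a trivial arc, and such an identification is unique up to isotopy.

For kind (3), suppose that the band lies in a region of type $\zs$, and that its ends lie in the $\as$-handlebody next to the basepoints $z_1$ and $z_2$. Again the other cases are symmetric. Zemke pushes the link off the feet, applies the ordinary 1-handle map, and then applies the band map for a band running through the handle. The band map is $F_{\as',\as,\bs}(\Theta^{\ws},-)$. Here $\as'$ consists of small translates of $\as$, except that the curve dual to the band is replaced by the curve dual to its cocore, and $\Theta^{\ws}$ is the generator of top $\gr_{\ws}$-degree.

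Put the feet next to $z_1$ and $z_2$, and take necks which surround both a foot and its basepoint. After the 1-handle, the diagram is $H\#A$, with $q_i=z_i$ in the same region of $A$ as $p_i'$. By Lemma~\ref{lem:local}, the 1-handle map is still $\xs\mapsto\xs\times\theta^+$ when these necks are stretched. The curve dual to the band is $\alpha_0$, and its replacement $\alpha_0'$ is obtained by pushing $\alpha_0$ across $q_1$ and $q_2$. Since $\beta_0$ is a small translate of $\alpha_0$, the triple $(\alpha_0',\alpha_0,\beta_0)$ is of the kind considered in \eqref{eq:weights}. The bigons between $\alpha_0'$ and $\alpha_0$ contain no basepoint of type $\ws$, so $\Theta^{\ws}=\Theta\times\theta^+$. By \eqref{eq:index}, (H1), (H3) and \eqref{eq:weights}, the compound map is
\[
\xs\mapsto\Phi(\xs)\times\theta^+,
\]
where $\Phi$ is the transition map to a small translate of $H$. In the target, $q_1$ and $q_2$ lie in the two bigons between $\alpha_0'$ and $\beta_0$, so this is the map of a tube. By Proposition~\ref{prop:rigid}, it does not matter how the resulting link is identified with ours inside the balls and the handle.
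\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:invariance} gives the invariant. Puncturing $W$ does not change it, since a stable puncturing of the punctured cobordism is a stable puncturing of $W$. Given one of Zemke's decompositions, Proposition~\ref{prop:compare} and Theorem~\ref{thm:B} show that the composition of his elementary maps is $\sum F_{W,\cF,\frs'}$. The sum is over those $\frs'$ which agree with $\frs$ on every piece. The pieces below the 2-handles are cylinders and 1-handles, and those above are cylinders and 3-handles. So $W$ is obtained from the 2-handle piece by attaching 3-handles on both sides, and a $\Spinc$ structure on $W$ is determined by its restriction to that piece. The sum therefore has the single term $F_{W,\cF,\frs}$.
\end{proof}

\end{document}
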